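\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Five scenarios from early radiation to late time acceleration, and the complete list for any number of fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a flat Universe containing $n$ barotropic fluids and a minimally coupled dark energy whose equation of state $w$ is a function of the density parameters. We determine all the sequences of epochs, passing through the era of each fluid and ending with acceleration, that solutions can follow arbitrarily closely. For radiation and matter, the known list has ten sequences. We prove that exactly five occur in this sense, and that four of them are robust under changes of $w$. For any $n$, two combinatorial rules give the complete list and a third selects the robust sequences. With three, four and five fluids there are $21$, $73$ and $252$ sequences, of which $11$, $30$ and $81$ are robust. Equilibrium points may be degenerate or non-isolated, and $w$ need not be differentiable. For radiation and matter the classification holds when the slopes of $w$ are below $4/3$, and this constant is optimal. Larger but bounded slopes allow arbitrarily long sequences, so that no divergence of $w$ or of its derivatives is needed to obtain them.
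\end{abstract}

\section{Introduction}\label{s0}
A cosmological model must produce its epochs in the right order. In the dynamical system approach, an epoch is a passage near an equilibrium point and a history is a sequence of such points \cite{WE,Bah,Boh}. Since the nature of dark energy is unknown, it is useful to know which sequences are possible before choosing a model.

This question was raised by Fay \cite{Fay} for radiation, matter and a dark energy with an arbitrary equation of state $w(\Omega_m,\Omega_r)$. The equilibrium points are the radiation and matter points $R$ and $M$, the points $DR$ and $DM$ where dark energy mimics these fluids, and the accelerated point $D$. Fay listed ten sequences leading from radiation through matter to $D$, and concluded that any other requires $w$ or its first derivatives to diverge. His exclusion argument uses the signs of the eigenvalues, so it covers hyperbolic points. Each of the ten sequences is illustrated by a plotted trajectory, without a criterion for how near a point the trajectory has to pass.

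Here we ask which sequences can be followed arbitrarily closely, and we answer completely. This improves on \cite{Fay} in three ways.
\begin{itemize}
\item For radiation and matter, five of the ten sequences are excluded and the other five are proved to occur. No assumption is made on the number or the hyperbolicity of the equilibrium points.
\item The classification is obtained for any number of fluids, together with that of the sequences which survive perturbations of $w$.
\item The divergence criterion is replaced by a finite bound on slopes, which is optimal for radiation and matter.
\end{itemize}

Other studies concern more specific dark energies. When all equations of state are constant, the field equations form a Lotka--Volterra system \cite{Per}. For scalar fields, the orbits producing radiation and matter scaling plateaus are described in \cite{Alh}, and obstructions to unifying early and late dark energy in \cite{Gia}. On the mathematical side, it is known that a chain of connecting orbits need not be followed by nearby solutions \cite{CL,CG}. With two fluids, our equation (\ref{xi}) is a scalar parameter shift in the sense of \cite{Ash}, and the connections between saddles met below are those of rate-induced tipping \cite{Wie}. We know of no classification for a general $w$ beyond that of \cite{Fay}.

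Section \ref{s1} reduces the field equations to one scalar equation and describes the equilibrium points. Section \ref{s2} states the classification, constructs the sequences and counts them. Section \ref{s3} discusses the optimality of the assumptions and trajectories passing at a finite distance from the equilibrium points. The exclusion rules and the statements on robustness are proved in the two appendices.

\section{Field equations}\label{s1}
We consider a flat FLRW Universe with $n\geq2$ fluids of densities $\rho_i$ and constant equations of state $w_1>\dots>w_n\geq-1/3$, and a dark energy of density $\rho$. The case $n=2$ will always mean radiation and matter, for which we also use the indices $r$ and $m$. With a prime for $d/dN$, $N=\ln a$,
$$
3H^2=\rho+\sum_i\rho_i,\qquad \rho_i'=-3(1+w_i)\rho_i,\qquad \rho'=-3(1+w)\rho .
$$
Let $\Omega_i=\rho_i/3H^2$ and $x=\rho/3H^2=1-\sum\Omega_i$. On the simplex $\Delta=\{\Omega_i\geq0,\ x\geq0\}$ we get
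\begin{equation}\label{sys}
\Omega_i'=3\Omega_i\Big(\sum_jw_j\Omega_j+xw-w_i\Big).
\end{equation}
Our assumptions are the following.
\begin{enumerate}
\item $H>0$ and all the densities are positive. Such solutions are called \emph{physical}. Solutions in the boundary of $\Delta$ appear as their limits.
\item $w$ is a Lipschitz function on $\Delta$, and $w<-1/3$ at $x=1$.
\end{enumerate}
For $x<1$ we define
$$
u_i=\frac{\rho_i}{\sum_j\rho_j},\qquad \bar w=\sum_iw_iu_i,\qquad \xi=\ln\frac{x}{1-x},\qquad \nu_i=3(w_i-w_{i+1}).
$$
The composition $u$ evolves independently of dark energy:
\begin{equation}\label{u}
u_{i+1}/u_i=e^{\nu_i(N-\tau_i)},
\end{equation}
where the equality times $\tau_1,\dots,\tau_{n-1}$ are free constants. What remains of (\ref{sys}) is
\begin{equation}\label{xi}
\xi'=G(\xi,u),\qquad G=3(\bar w-w).
\end{equation}

\subsection{Equilibrium points}\label{s11}
By (\ref{u}), at most one fluid is present at an equilibrium point. Let $E_i$ be the edge $\{u_i=1,\ 0\leq x<1\}$ and let $g_i(\xi)=3(w_i-w)$ be the restriction of $G$ to it. The equilibrium points are:
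\begin{itemize}
\item $F_i$, the point $x=0$ (or $\xi=-\infty$) of $E_i$, where fluid $i$ is alone;
\item the points $DF_i$, given by the zeros of $g_i$, where dark energy mimics fluid $i$. There may be infinitely many;
\item $D$, the vertex $x=1$, where expansion accelerates.
\end{itemize}
For $n=2$ we write $R$, $M$, $DR$, $DM$ for $F_1$, $F_2$, $DF_1$, $DF_2$, as in \cite{Fay}.

\subsection{Stability and regularity}\label{s12}
Since $\bar w\geq-1/3$, $G$ is bounded below by a positive constant near $D$, which is thus a sink.

If $w$ is $C^1$, the eigenvalues at an equilibrium point of $E_i$ are $3(w_i-w_j)$, $j\neq i$, and an eigenvalue $\lambda$ along the edge. It equals $g_i(-\infty)$ at $F_i$ and $dg_i/d\xi$ at $DF_i$. We call the point \emph{repelling} if $\lambda>0$ and \emph{attracting} if $\lambda<0$, and we count $D$ as attracting. Let $\Delta_i$ be the invariant triangle with vertices $F_i$, $F_{i+1}$, $D$.
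\begin{itemize}
\item In $\Delta_i$, a point of $E_i$ is a source if repelling and a saddle if attracting. A point of $E_{i+1}$ is a saddle if repelling and a sink if attracting.
\item An orbit with $x>0$ cannot start at an attracting $F_i$ or end at a repelling $F_i$, because $\xi'$ has the sign of $\lambda$ near $F_i$.
\end{itemize}

For a general $w$ we use an estimate in place of eigenvalues. As $w$ is Lipschitz, there is a constant $K$ such that
\begin{equation}\label{K}
|G(\xi,u)-g_i(\xi)|\leq K(1-u_i).
\end{equation}
Put $p_i=\sum_{j<i}u_j/u_i$, $q_i=\sum_{j>i}u_j/u_i$ and $\hat\nu_i=\min(\nu_{i-1},\nu_i)$, with $\nu_0=\nu_n=\infty$. Then $1-u_i\leq p_i+q_i$, $p_i'\leq-\hat\nu_ip_i$ and $q_i'\geq\hat\nu_iq_i$. On any interval $[N_-,N_+]$ we therefore have
\begin{equation}\label{err}
|G-g_i|\leq\epsilon\left(e^{-\hat\nu_i(N-N_-)}+e^{-\hat\nu_i(N_+-N)}\right),\quad
\epsilon=K\max\{p_i(N_-),q_i(N_+)\}.
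\end{equation}

We call $w$ \emph{regular} if, at each zero $\xi_0$ of a function $g_i$ that is also a local extremum of $g_i$ (strict or not),
\begin{equation}\label{reg}
\limsup_{\xi\to\xi_0}\frac{|g_i(\xi)|}{|\xi-\xi_0|}<\hat\nu_i .
\end{equation}
Every differentiable $w$ with bounded derivatives is regular, since the left-hand side then vanishes. For $n=2$ we have $\hat\nu_i=1$ and $dx/d\xi\leq1/4$. Hence $w$ is also regular, differentiable or not, if its Lipschitz constant with respect to $x$ on the two edges is less than $4/3$.

\section{Universe dynamics}\label{s2}
We first say what it means to follow a sequence of epochs. A fixed tolerance cannot give a finite list. Indeed, take any number of points on successive edges, and a smooth curve $\xi(N)$ on a compact interval which, for suitable $\tau_i$, passes within the tolerance of each. Equation (\ref{xi}) gives $w$ along this interior arc. We can extend it smoothly to $\Delta$, with values on the edges that make the chosen points equilibria. We therefore fix $w$ and let the tolerance go to zero.

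A sequence of physical solutions $\Omega^{(m)}$ \emph{visits} the equilibrium points $P_1,\dots,P_k$, where $P_j\neq P_{j+1}$, if there are times $N_1^{(m)}<\dots<N_k^{(m)}$ such that $\Omega^{(m)}(N_j^{(m)})\to P_j$ as $m\to\infty$. The list $P_1\to\dots\to P_k$ is a \emph{scenario} of $w$ if, in addition,
\begin{itemize}
\item it contains a point of each edge $E_i$ and ends with $D$;
\item every other equilibrium point has a neighbourhood that $\Omega^{(m)}$ avoids for large $m$.
\end{itemize}
As in \cite{Fay}, we classify scenarios by their \emph{word}, which records only the symbols $F_i$, $DF_i$ and $D$. A word is \emph{robust} if it occurs for all $w$ in a nonempty open subset of $C^1(\Delta)$. An arrow is \emph{internal} if it joins two points of the same edge or ends at $D$. We consider three rules.
\begin{itemize}
\item[(R1)] The edges come in the order $E_1,\dots,E_n$, followed by $D$. Each edge contributes one point or two distinct points, and $E_n$ contributes only one.
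\item[(R2)] Every $F$ point, unless it opens the word, is next to another $F$ point.
\item[(R3)] Between any two internal arrows there is an arrow $F_i\to F_{i+1}$.
\end{itemize}

\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] Every scenario of a regular $w$ obeys (R1) and (R2). For $n=2$, its word is not $R\to DR\to DM\to D$.
\item[(b)] Apart from this one exception, every word obeying (R1) and (R2) occurs for some $w\in C^\infty(\Delta)$.
\item[(c)] A word is robust if and only if it obeys (R1), (R2) and (R3). Moreover, if $w$ is $C^1$, then for almost every small constant $c$ all the scenarios of $w+c$ obey (R3).
\end{itemize}
\end{theorem}
Part (b) is proved in the next two subsections, part (a) in appendix \ref{A} and part (c) in appendix \ref{B}.

\subsection{Two fluids}\label{s21}
For $n=2$, rule (R1) alone gives the ten sequences of \cite{Fay}, whose labels we keep. Rule (R2) removes four of them:
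\begin{align*}
S_{33}&:\ DR\to M\to D, & S_{42}&:\ R\to DR\to M\to D,\\
S_{43}&:\ DR\to DR\to M\to D, & S_{44}&:\ DR\to R\to DM\to D.
\end{align*}
The exception in part (a) is $S_{45}$. The five others occur with a polynomial $w$. For the first four we use linear forms like those of \cite{Fay}. We exhibit a chain of connecting orbits, and lemma \ref{shadow} of appendix \ref{B} shows that it is a robust scenario.
\begin{itemize}
\item $S_{31}$: $R\to M\to D$. Take $w=-1$. Then $g_1=4$, $g_2=3$, and the chain consists of two sides of $\Delta$.
\item $S_{32}$: $R\to DM\to D$. Take $w=-1+\frac32\Omega_m$. Then $g_1=4$ and $g_2=\frac32(3x-1)$. The point $DM$ is repelling, and its stable separatrix can only come from $R$.
\item $S_{34}$: $DR\to DM\to D$. Take $w=1-2x$. Then $g_1=6x-2$ and $g_2=6x-3$. Now $R$ is attracting, so the separatrix of $DM$ comes from the repelling point $DR$.
\item $S_{41}$: $DR\to R\to M\to D$. Take $w=-1+2\Omega_r$. Then $g_1=6x-2$, $g_2=3$, and the chain lies in the boundary of $\Delta$.
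\item $S_{46}$: $DR\to DR\to DM\to D$. Take $w=\frac23\Omega_r+(1-2x)(1-4\Omega_r)$, so that
$$
G=(2x-1)\left[3+(12x-11)u_r\right].
$$
The line $x=1/2$ joins a saddle $DR$ to a saddle $DM$. All physical solutions with $x>1/2$ start at the source $DR$ located at $x=2/3$ and end at $D$. Letting $x(\tau_1)$ decrease to $1/2$ gives the scenario. It violates (R3), so it is not robust.
\end{itemize}
We have used the fact, shown in appendix \ref{A}, that every solution starts and ends at an equilibrium point.

\subsection{Three or more fluids}\label{s22}
Let $n\geq3$ and fix a word obeying (R1) and (R2). We call \emph{block} $i$ its part on $E_i$. We design each era separately and then join the eras by translations of $\xi$.

Take a smooth function $\chi\geq0$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and a smooth nonzero function $\psi\geq0$ supported in $(1/2,2)$. Set
$$
\chi_i=\prod_{j\neq i}\chi(u_j/u_i),\qquad \psi_i=\psi(u_{i+1}/u_i)\prod_{j\neq i,i+1}\chi(u_j/u_i).
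$$
These functions vanish near $u_i=0$, so they are smooth. For each $i<n$ choose a third fluid $l(i)\notin\{i,i+1\}$, and define
\begin{equation}\label{G0}
G_0=\sum_{i=1}^n\chi_i\,g_i(\xi)+\sum_{i=1}^{n-1}\psi_i\left(\alpha_i+\beta_i\frac{u_{l(i)}}{u_i}\right).
\end{equation}
The functions $g_i$ and the constants $\alpha_i$, $\beta_i$ remain to be chosen.

We take $\tau_i=iT$ with $T$ large, and put $\mu_i=(i-\frac12)T$. The terms of (\ref{G0}) then act one after another, on disjoint time intervals. The term $\chi_ig_i$ moves $\xi$ along the flow of $g_i$, for a flow time $T/2-\text{const}$ on each side of $\mu_i$. This time is infinite before $\mu_1$ and after $\mu_n$. By (\ref{u}), $u_{l(i)}/u_i$ is $e^{-h_iT}$ times a function of $N-\tau_i$, where $h_i>0$ depends only on the $w_j$ and on $l(i)$. So the term containing $\psi_i$ translates $\xi$ by
\begin{equation}\label{kick}
C_i\alpha_i+\tilde C_i\beta_ie^{-h_iT},
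\end{equation}
with positive constants $C_i$, $\tilde C_i$ independent of $T$.

For $1\leq i<n$, let $b_i=n-i$ if the word contains $F_i\to F_{i+1}$, and $b_i=0$ otherwise. Let $b_0=n$, $b_n=0$ and $h_0=1$. We choose each $g_i$ smooth, constant near $-\infty$ and linear near its zeros. The table gives all the zeros, and the value we prescribe for $\xi(\mu_i)$.
\begin{center}\small
\begin{tabular}{lll}
\hline
Block $i$ & $g_i$ & $\xi(\mu_i)$\\
\hline
$F$ & constant, equal to $b_{i-1}-b_i$ & $-(b_{i-1}+b_i)T/2$\\
$DF$, $i<n$ & zero at $0$, slope $+1$ or $-1$ & $0$\\
$DF$, $i=n$ & zero at $0$, slope $2h_{n-1}$ & $1$\\
$DF\to DF$ & zeros at $0$ and $2$, slopes $2h_{i-1}$ and $-2h_i$ & $1$\\
$F\to DF$ & $g_i(-\infty)=2b_{i-1}$; zero at $0$, slope $-2h_i$ & $-1$\\
$DF\to F$ & $g_i(-\infty)=-2b_i$; zero at $0$, slope $2h_{i-1}$ & $-1$\\
\hline
\end{tabular}
\end{center}
Rule (R2) makes these choices consistent. It gives $b_{i-1}>0$ for $F\to DF$ and $b_i>0$ for $DF\to F$. For a block $F$ it gives $b_{i-1}\neq b_i$, with $b_{i-1}>b_i$ when $i=1$ or $i=n$.

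For large $T$, the flow of $g_i$ is explicit at both ends of era $i$, because $g_i$ is constant or linear there. In each case, the value of $\xi$ at the end of era $i$ and its value at the start of era $i+1$ both have the form
$$
-b_iT+\text{const}+\text{const}\cdot e^{-h_iT}.
$$
We choose $\alpha_i$ and $\beta_i$ so that (\ref{kick}) equals their difference. The pieces then form one solution $\xi_T$ of $\xi'=G_0$ for every large $T$.

Up to the time $\mu_n$, $\xi_T$ stays below a constant $\Xi$ independent of $T$. Let $\theta(\xi)$ increase smoothly from $0$ for $\xi\leq\Xi+1$ to $1$ for $\xi\geq\Xi+2$, and define
$$
w=(1-\theta)\left(\bar w-G_0/3\right)-\theta .
$$
This function depends only on $u$ near $x=0$ and equals $-1$ near $D$, so it is $C^\infty$ on $\Delta$. It gives $G=(1-\theta)G_0+3\theta(1+\bar w)$. The solution $\xi_T$ is unchanged before $\mu_n$. Afterwards $G>0$ and it tends to $D$.

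As $T\to\infty$, the first point of block $i$ is visited at time $\mu_i-T/4$, and the second, if there is one, at $\mu_i+T/4$. A point of $E_i$ can only be approached while $\chi_i=1$, and the values then taken by $\xi_T$ stay away from the equilibria outside block $i$. The word is thus that of a scenario, which proves part (b).

\subsection{Number of sequences}\label{s23}
We build a word block by block. Let $X$ count the partial words ending with $DF$. Let $Y$ count those ending with an $F$ that already satisfies (R2), and $Z$ those ending with an $F$ that does not yet. Adding one of the five possible blocks gives
$$
(X,Y,Z)\mapsto(2X+3Y+Z,\ Y+Z,\ 2X+Y).
$$
We start from $(0,1,0)$ and apply this map $n-1$ times. The last block then gives $A_n=X+2Y+Z$ words.

To impose (R3), we split $X=X_0+X_1$, where $X_1$ counts the words having an internal arrow not yet followed by an arrow $F\to F$. The map becomes
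$$
(X_0,X_1,Y,Z)\mapsto(X_0+Y,\ X_0+X_1+2Y+Z,\ Y+Z,\ 2X_0+X_1+Y),
$$
and the last block gives $B_n=X_0+2Y+Z$ words. The characteristic polynomials of the two maps yield
\begin{align*}
A_n&=3A_{n-1}+A_{n-2}+2A_{n-3}, & A_1,A_2,A_3&=2,6,21,\\
B_n&=3B_{n-1}-B_{n-2}+B_{n-3}-B_{n-4}, & B_1,\dots,B_4&=2,4,11,30.
\end{align*}
By theorem \ref{main}, the number of words that occur is $A_2-1$ for $n=2$ and $A_n$ for $n\geq3$. The number of robust words is $B_n$.
\begin{center}
\begin{tabular}{lccccc}
\hline
Number of fluids & 2 & 3 & 4 & 5 & 6\\
\hline
Words allowed by (R1) & 10 & 50 & 250 & 1250 & 6250\\
Words that occur & 5 & 21 & 73 & 252 & 871\\
Robust words & 4 & 11 & 30 & 81 & 220\\
\hline
\end{tabular}
\end{center}
The column $n=3$ applies, for example, when a stiff fluid precedes radiation and matter.

\section{Discussion}\label{s3}
We return to radiation and matter and ask what is needed to escape the classification. The example given in \cite{Fay} has diverging derivatives. A corner of finite slope is in fact enough, as soon as the bound (\ref{reg}) is reached.

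\begin{theorem}\label{sharp}
The equation of state $w=-\frac43\left|x-\frac12\right|$ has the scenario $R\to M\to DM\to D$. For any set $\mathcal Z$ of $k\geq1$ real numbers, the Lipschitz equation of state
$$
w=-\tfrac13\min\{3,\operatorname{dist}(\xi,\mathcal Z)\}
$$
has the scenario $R\to M\to DM\to\dots\to DM\to D$, with $k$ points $DM$. In both cases the two sides of (\ref{reg}) are equal.
\end{theorem}
\begin{proof}
Set $\tau_1=0$, so that $u_r=1/(1+e^N)$. Equation (\ref{xi}) reads $\xi'=u_r+g_2(\xi)$, with $g_2=2|\tanh(\xi/2)|$ or $g_2=\min\{3,\operatorname{dist}(\xi,\mathcal Z)\}$. Thus $0<\xi'\leq4$.

Suppose that $\xi$ has a finite limit $\xi_0$, which must be a zero of $g_2$. At late times $\eta=\xi_0-\xi>0$ satisfies
$$
\eta'\leq-\eta+\eta^3/12-u_r\leq-\eta/2 .
$$
Hence $\eta^3e^N\to0$. Since $u_re^N\to1$, we get $(\eta e^N)'\leq-1/2$ for large $N$, which contradicts $\eta>0$. So every physical solution ends at $D$.

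The solutions with $\xi(0)=-m$ visit $R$ at $N=-m$ and $M$ at $N=m/8$. They then cross each zero of $g_2$ at a time tending to infinity with $m$, so they visit all the points $DM$. There is no point $DR$, since $w\leq0$.
\end{proof}
The constant $4/3$ is therefore optimal. These examples have $-1\leq w\leq0$, so the dominant energy condition does not bound the number of epochs.

Our results do not contradict the trajectories plotted in \cite{Fay} for the five excluded sequences. They show that, for a given regular $w$, such trajectories cannot be brought arbitrarily close to all the listed points while avoiding the others. The obstruction behind (R2) can also be measured on a single solution. If this solution ends at $D$, lemma \ref{turn}(b) below and (\ref{K}) give $\xi(N_1)\leq\xi(N_2)+K\int_{N_1}^\infty u_r\,dN$ for all $N_1<N_2$. As $(\ln u_m)'=u_r$, this is
\begin{equation}\label{ede}
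\frac{\rho}{\rho_m+\rho_r}\bigg|_{N_1}\leq\left(1+\frac{\rho_r}{\rho_m}\right)^{K}\bigg|_{N_1}\ \frac{\rho}{\rho_m+\rho_r}\bigg|_{N_2}.
\end{equation}
The ratio of dark energy to the fluids can thus fall by at most a factor $2^K$ after radiation--matter equality. Suppose it takes a value $\delta<2^{-K-1}$ after equality. Then (\ref{ede}) shows that $\Omega_m$ and $x$ were both at most $\delta^{1/(K+1)}$ at the time when $u_m=\delta^{1/(K+1)}$. A passage near $M$ forces an earlier passage near $R$, uniformly over all $w$ with a given $K$.

In conclusion, a regular dark energy can lead from radiation through matter to acceleration by exactly five sequences of epochs, and by four when $w$ is not tuned. Rules (R1)--(R3) give the corresponding lists for any number of fluids. These results require separately conserved components and a $w$ determined by the density parameters. Interacting models and general scalar fields lie outside this class.

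\appendix
\section{Appendix -- The exclusion rules}\label{A}
We prove part (a) of theorem \ref{main}. The first lemma says that $\xi$ can hardly turn back during an era. The second says that it cannot cross an equilibrium point.

\begin{lemma}\label{turn}
Let $\xi$ solve (\ref{xi}) on $[N_-,N_+]$, let $\xi_\pm=\xi(N_\pm)$, and let $J=\int_{N_-}^{N_+}|G-g_i|\,dN$.
\begin{itemize}
\item[(a)] If $\xi_-<\xi_+$, the part of $[\xi_-,\xi_+]$ where $g_i\leq0$ has measure at most $J$. If $\xi_->\xi_+$, the same holds for the part of $[\xi_+,\xi_-]$ where $g_i\geq0$.
\item[(b)] $\min(\xi_-,\xi_+)-J\leq\xi(N)\leq\max(\xi_-,\xi_+)+J$ on $[N_-,N_+]$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In the first case, the set $A$ in question has measure $\int\mathbf 1_A(\xi)\,\xi'\,dN$, and $\xi'\leq G-g_i$ whenever $\xi\in A$. The second case is symmetric.

(b) If $\xi(N)<\min(\xi_-,\xi_+)$, the interval between these two values is crossed downwards before $N$ and upwards after $N$. By (a), the first crossing bounds the measure of its part where $g_i\geq0$, and the second that of its part where $g_i\leq0$. The two bounds add up to at most $J$. The upper bound is symmetric.
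\end{proof}
By (\ref{err}), $J\leq2\epsilon/\hat\nu_i$. Note also that $|G-g_i|$ is integrable at either end of a solution, $i$ being the fluid that dominates the others there. By (b), $\xi$ cannot oscillate at that end. Every solution therefore starts and ends at an equilibrium point.

\begin{lemma}\label{cross}
Let $w$ be regular, $g_i(\xi_0)=0$ and $\delta>0$. If $\epsilon$ in (\ref{err}) is small enough, no solution takes both values $\xi_0\pm\delta$ on $[N_-,N_+]$, however long this interval is.
\end{lemma}
\begin{proof}
We treat an upward crossing, the other case being symmetric, and shift $\xi_0$ to $0$. If $g_i$ is negative somewhere in $[-\delta,\delta]$, lemma \ref{turn}(a) bounds $\epsilon$ from below. Otherwise $0$ is a local minimum of $g_i$. After reducing $\delta$, (\ref{reg}) gives $|g_i(\xi)|\leq\kappa|\xi|$ on $[-\delta,\delta]$, with $\kappa<\hat\nu_i$.

Shrinking the time interval does not increase $\epsilon$, so we may assume $\xi(N_\pm)=\pm\delta$ and $|\xi|\leq\delta$ in between. Let $\xi(N_0)=0$. If $N_0$ is in the second half of the interval, (\ref{err}) gives $|G-g_i|\leq2\epsilon e^{-\hat\nu_i(N_+-N)}$ for $N\geq N_0$. By Gronwall's inequality,
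$$
\delta\leq2\epsilon\int_{N_0}^{N_+}e^{(\kappa-\hat\nu_i)(N_+-N)}\,dN\leq\frac{2\epsilon}{\hat\nu_i-\kappa}.
$$
If $N_0$ is in the first half, integrating backwards to $N_-$ gives the same inequality. It fails for small $\epsilon$.
\end{proof}

Below we pass freely to subsequences. We also use the following consequence of the continuity of the flow. If $\Omega^{(m)}(\sigma^{(m)})\to z$, the solutions stay uniformly close to the orbit of $z$ on $[\sigma^{(m)}-s^{(m)},\sigma^{(m)}+s^{(m)}]$, provided $s^{(m)}\to\infty$ slowly enough. Both ends of this orbit are then visited.

\paragraph{Rule (R1).}
The edges are visited in order, by (\ref{u}). Nothing is visited after $D$, since $\xi$ increases near $D$.

Suppose that three successive visits take place on $E_i$. On the interval between the first and the third, $\epsilon\to0$. By lemma \ref{turn}(b), the second point lies between the two others, and strictly so because it differs from both. It is thus a point $DF_i$ that the solutions cross, which contradicts lemma \ref{cross}. Since $q_n=0$, the same argument excludes two visits on $E_n$ followed by $D$. This proves (R1). It also shows that no point is visited again after a different one, so the order of the points in a scenario is unique.

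\paragraph{Rule (R2).}
Suppose that $P_j=F_i$ with $j>1$, and that neither $P_{j-1}$ nor $P_{j+1}$ is an $F$ point. Then $\xi$ is bounded below at the times $N^{(m)}_{j\pm1}$ and tends to $-\infty$ at $N_j^{(m)}$.

Consider the subinterval of $[N^{(m)}_{j-1},N^{(m)}_{j+1}]$ where $p_i\leq1$ and $q_i\leq1$. It contains $N_j^{(m)}$, and on it $J\leq2K/\hat\nu_i$. By lemma \ref{turn}(b), $\xi\to-\infty$ at one of its ends $\sigma^{(m)}$. This end is not $N^{(m)}_{j\pm1}$. Hence $\max(p_i,q_i)=1$ there, and $1/3\leq u_i\leq1/2$.

A limit $z$ of $\Omega^{(m)}(\sigma^{(m)})$ thus lies in the face $x=0$ and is not a vertex. Its orbit joins two different $F$ points. Both are visited between $P_{j-1}$ and $P_{j+1}$, because $x\to0$ uniformly while the solutions follow this orbit. But the scenario has only one point between $P_{j-1}$ and $P_{j+1}$, a contradiction.

\paragraph{Transitions between eras.}
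A visit on $E_i$ requires $N-\tau_{i-1}\to\infty$ (if $i>1$) and $\tau_i-N\to\infty$ (if $i<n$). In a scenario every edge is visited, so all the differences $\tau_i-\tau_{i-1}$ diverge. A limit of $\Omega^{(m)}(\tau_i^{(m)})$ then lies in $\Delta_i$. It is not $D$, and its orbit does not end at $D$, because $E_{i+1}$ is visited later. Taking $s^{(m)}$ to grow slowly, the two ends of this orbit are visited after the listed visits on $E_i$ and before those on $E_{i+1}$. Therefore:
\begin{itemize}
\item[(T)] In a scenario, the last point on $E_i$ is joined to the first point on $E_{i+1}$ by an orbit in $\Delta_i$.
\end{itemize}

\paragraph{The sequence $R\to DR\to DM\to D$.}
Let $n=2$ and shift time so that $\tau_1=0$ for all solutions. They then solve the same scalar equation (\ref{xi}). By (T), this equation has a bounded solution $\gamma$ going from $DR$ to $DM$. The difference $\xi^{(m)}-\gamma$ is negative at the visit of $R$ and positive at the visit of $D$. This contradicts the uniqueness of solutions, and part (a) is proved.

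\section{Appendix -- Robust sequences}\label{B}
We prove part (c) of theorem \ref{main}. Here $w$ is $C^1$.

\paragraph{Rule (R3) is necessary.}
Replacing $w$ by $w+c$ replaces $G$ by $G-3c$. We use this monotonicity in the manner of rotated vector fields \cite{Duf}. The critical values of a $C^1$ function of one variable have measure zero. So, for almost every $c$, all the equilibrium points on the edges have $\lambda\neq0$.

We claim that only countably many $c$ allow an orbit $\gamma_c$ in $\Delta_i$ from an attracting $DF_i$ to a repelling $DF_{i+1}$. Set $\tau_i=0$. For such an orbit there are an integer $L$ and bounded intervals $I_\pm$ with rational ends such that
\begin{itemize}
\item for $N\leq-L$, $\gamma_c\in I_-$ and $\partial_\xi G<0$ on $I_-$;
\item for $N\geq L$, $\gamma_c\in I_+$ and $\partial_\xi G>0$ on $I_+$.
\end{itemize}
It suffices to show that two values $c<\tilde c$ cannot share $(i,L,I_-,I_+)$. If they did, $d=\gamma_c-\gamma_{\tilde c}$ would be a bounded solution of
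$$
d'=A(N)\,d+3(\tilde c-c),
$$
with $A<0$ for $N\leq-L$ and $A>0$ for $N\geq L$. If $d(-L)\leq0$, then $d\to-\infty$ in the past. If $d(-L)>0$, then $d$ stays positive and tends to $+\infty$ in the future. This proves the claim.

Take $c$ outside these two null sets, and a scenario of $w+c$. By lemma \ref{turn}(a), an internal arrow follows the sign of $g_i$, so it goes from a repelling point to an attracting one. Between two internal arrows there is therefore a non-internal arrow from an attracting point to a repelling one. By (T), it corresponds to an orbit in some $\Delta_i$. If $x>0$ on this orbit, neither end is an $F$ point (section \ref{s12}), contrary to the choice of $c$. The arrow is thus $F_i\to F_{i+1}$, and (R3) holds. Every nonempty open set contains such a function $w+c$, so robust words obey (R3).

\paragraph{The three rules are sufficient.}
We need a criterion for a chain of orbits to be followed by physical solutions.

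\begin{lemma}\label{shadow}
Let $P_1\to\dots\to P_k=D$ obey (R1), each point being repelling or attracting, and each arrow being an orbit in the corresponding edge or triangle $\Delta_i$. Suppose that $P_1$ is repelling and that every arrow from an attracting to a repelling point is of the form $F\to F$. Then the chain is a scenario and its word is robust.
\end{lemma}
\begin{proof}
Cut the chain at all the arrows $F\to F$, and call a piece \emph{long} if it has more than one point. By section \ref{s12}, a long piece starts with a repelling point and ends with an attracting one. It therefore consists of repelling points followed by attracting points, separated by one \emph{central} arrow. Only its ends can be $F$ points.

Assign a time $\sigma_j$ to the arrow leaving $P_j$, and put $\ell_j=\sigma_j-\sigma_{j-1}$. Set $\tau_i=\sigma_j$ when this arrow goes from $E_i$ to $E_{i+1}$. For each long piece, solve (\ref{xi}) from the time of its central arrow. The initial value is a fixed value of $\xi$ on the central orbit, taken at $u_i=u_{i+1}$ if this orbit is not in an edge.

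Let all the $\ell_j$ tend to infinity. We show that this solution follows its whole piece. It follows the central orbit by continuity. Suppose that it follows the orbit arriving at an attracting point $P_j=DF_i$, of coordinate $\xi_0$. For each small $\delta$ there is an $s$ such that the solution lies in $[\xi_0-\delta,\xi_0+\delta]$ at time $\sigma_{j-1}+s$. By (\ref{err}), we may choose $s$ so that $G$ points into this interval at both ends until $\sigma_j-s$. The next arrow is not internal, as $P_j$ is attracting. Any limit of the solutions around the time $\sigma_j$ is thus an orbit crossing $\Delta_i$ that starts at $P_j$. There is only one, since $P_j$ is a saddle in $\Delta_i$. The solution therefore follows the next arrow. Induction covers all the attracting points, and the same argument backwards in time covers the repelling ones. The source $P_1$ and the sink $D$ trap the solution in the past and in the future respectively.

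At an $F$ point the solution is trapped in the same way in $\xi<-1/\delta$, where $G$ is close to the eigenvalue $\lambda_j$ of that point. This gives
\begin{align*}
\xi(\sigma_j)&=-(|\lambda_j|+o(1))\,\ell_j &&\text{if the piece ends at an $F$ point $P_j$},\\
\xi(\sigma_{j-1})&=-(\lambda_j+o(1))\,\ell_j &&\text{if it starts at an $F$ point $P_j$, $j>1$}.
\end{align*}
Choose $\ell_j=m^2/|\lambda_j|$ in the first case, $\ell_j=\vartheta_jm^2/\lambda_j$ with $\vartheta_j\in[1/2,2]$ in the second, and $\ell_j=m$ otherwise. For the first long piece we fix $\vartheta_j=1$.

Since $G$ is bounded, $\xi$ changes by $O(m)$ across the one-point pieces. Consider two successive long pieces, the second starting at $P_j$. At the time $\sigma_{j-1}$ their solutions differ by
$$
(\vartheta_j-1+o(1))\,m^2 ,
$$
uniformly in all the parameters $\vartheta$. These differences are continuous in the parameters, and for large $m$ each has opposite signs at $\vartheta_j=1/2$ and $\vartheta_j=2$. The Poincar\'e--Miranda theorem \cite{Kul} states that a continuous map from a box in $\mathbb R^r$ to $\mathbb R^r$ has a zero if each component has opposite signs on the corresponding pair of faces. All the differences thus vanish together for some choice of parameters, and the pieces belong to a single solution.

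Along the one-point pieces $\xi=-(1+o(1))m^2$, so this solution follows the orbits $F\to F$ as well. As $m\to\infty$ it visits the points of the chain and no others.

Finally, the hypotheses are open in $C^1(\Delta)$. Hyperbolic points persist, and so do the orbits joining them along an edge. The orbits $F\to F$ do not depend on $w$. Every other orbit of the chain starts at a source or ends at a sink of its triangle, so it is a transverse connection there and persists.
\end{proof}

For $n=2$, the lemma applies to the first four examples of section \ref{s21}. For $n\geq3$, take a word obeying the three rules and the function $w$ of section \ref{s22}. The points of its scenario have $\lambda\neq0$. They are joined by orbits, by construction along the edges and by (T) between them.

By (R3), each long piece contains at most one internal arrow. If it has one, we want the points before that arrow to be repelling and the others attracting. If it has none, we want only its first point to be repelling. The table of section \ref{s22} already gives these signs to the $F$ points of long pieces, to the two-point blocks and to the last block. It also makes an initial $F_1$ repelling. For the remaining blocks $DF$, the sign of the slope is free. Lemma \ref{shadow} then applies, which completes the proof of theorem \ref{main}.

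\end{document}
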